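# The Minimal Hamming Weight in Several Bases: Mean, Normal Order and Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least number of nonzero digits needed to write an integer $n$ in a number system with $r\ge2$ multiplicatively independent bases. This weight is known to have order $\log n/\log\log n$. We prove that its mean and its normal order are
$$\frac{1}{r-1}\,\frac{\log n}{\log\log n}$$
for all bases and digit sets. If one base is a prime power, the same formula holds in the worst case. In particular, the counting lower bound for writing integers as sums of numbers composed of $r$ given primes is asymptotically sufficient for every large integer. The proof combines an entropy argument with the determinant method and linear forms in logarithms.

## 1. Introduction

We consider representations of an integer as a sum of terms $d\,q_1^{e_1}\cdots q_r^{e_r}$, with fixed bases $q_i$ and digits $d$ from a fixed finite set. The number of terms is the Hamming weight. It measures the number of additions when the representation is used for exponentiation or scalar multiplication. We ask how small it can be made, on average and in the worst case.

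For one base, the minimal weight can often be computed by a transducer [11]. Heuberger, Kropf and Wagner [12] describe the mean and the variance of the output sum of a transducer and characterize when the variance is bounded. They deduce a central limit theorem for minimal weights of $\tau$-adic expansions. With several bases, the mean weight is unbounded but sublinear in the number of digits, so it is not the output sum of such a transducer. Even its main term has been unknown in general.

Dimitrov, Jullien and Miller [9] showed that the greedy algorithm for the bases $2$ and $3$ uses $O(\log n/\log\log n)$ terms. Dimitrov and Howe [8] proved a slightly smaller lower bound for signed representations. Krenn, Suppakitpaisarn and Wagner [18] proved that the worst case has order $\log n/\log\log n$ for all independent bases, and Suppakitpaisarn [24] obtained this order for the mean. Their upper and lower constants do not match. The closest result to ours is due to Avanzi, Dimitrov, Doche and Sica [1], who reach the optimal constant for special pairs of bases with signed digits. To our knowledge, no asymptotic formula was known for general pairs, or for any system with three or more bases. The weight of a random representation, which is much larger, is analysed in [17].

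We determine the mean and the normal order for all systems (Theorem 3.1) and count the integers of smaller weight (Theorem 3.2). We also determine the worst case when some base is a prime power (Theorem 3.3), which covers every system containing the base $2$. For the remaining systems we obtain the worst case only up to a factor $2$. We give no rates of convergence.

The lower bound is a count of representations. A greedy proof of a matching upper bound would need the power products to be almost evenly spaced, which is far beyond known bounds for linear forms in logarithms. We show instead that a *random* sum of power products has essentially the largest entropy that counting allows (Theorem 3.6). Polynomial bounds for linear forms, with any exponent, suffice for this.

Several ideas come from elsewhere.

- The entropy argument follows Hochman's strategy for self-similar measures [13]. We replace his inverse theorem by a projection estimate in the style of Kaufman [15], applied scale by scale as in [14].
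- The separation it needs comes from the determinant method [5, 22]. Related versions are Habegger's for approximate solutions [10], the non-archimedean one in [7], and the Weierstrass approach in [4]. We prove the version we need.
- To pass from entropy to representations, we combine full dimension with Fourier decay, as Shmerkin does in [23]. This step also uses differencing in the manner of Korobov [16] and a sequential coupling in the manner of Marton [20].

The recent dimension formula in [21] does not replace Theorem 3.6, because the entropy rate of our random sums is not known in advance.

Section 2 fixes the setting, Section 3 states the results, Section 4 gives examples, and Section 5 contains the proofs.

## 2. Preliminaries

Fix multiplicatively independent integers $q_1,\dots,q_r\ge2$, where $r\ge 2$. A *power product* is a number $q_1^{e_1}\cdots q_r^{e_r}$ with all $e_i\in\mathbb N_0$. Let $\mathcal D\ni0$ be a finite set of nonnegative integers. A *representation* of $n$ is a sum $n=\sum_u d_uu$ over the power products $u$, with $d_u\in\mathcal D$. As in [18], we assume that every positive integer has one.

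**Definition 2.1.** The *minimal Hamming weight* $\mathsf{mw}(n)$ is the least number of nonzero digits in a representation of $n$. We write $w(n)$ for the least number of power products with sum $n$, repetitions being allowed.

If $q_0$ is the smallest base, our assumption forces $\{0,\dots,q_0-1\}\subseteq\mathcal D$. Repeatedly merging $q_0$ equal summands shows that $\mathsf{mw}(n)\le w(n)$. The function $w$ is subadditive, and $w(un)\le w(n)$ for power products $u$. Since $w\le(\max\mathcal D)\,\mathsf{mw}$, Theorem 1 of [18] gives
$$w(n)\ll \log n/\log\log n\qquad(n\ge3).\tag{2.1}$$

We put $q=q_1$, $s=r-1$, $\lg=\log_q$ and
$$\ell(N)=\frac{\log N}{s\log\log N}\sim\frac{\lg N}{s\lg\lg N}.$$

We use the following form of the theorems of Baker [3, Theorem 3.1] and Yu [25]. For the usual absolute value, and for each $p$-adic one, there is a constant $C_1$ such that
$$|q_1^{e_1}\cdots q_r^{e_r}-1|\ge(2+\|e\|)^{-C_1}\qquad(e\in\mathbb Z^r\setminus\{0\}).$$
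Consequently $\theta=\lg q_2$ has finite irrationality measure. By [19, Chapter 2, Theorem 3.2], there is an $\eta\in(0,1]$ such that
$$(\{x\theta\})_{0\le x<P}\ \text{ has discrepancy } O(P^{-\eta}).\tag{2.2}$$

For $b=(b_2,\dots,b_r)$, let $u_b=q_2^{b_2}\cdots q_r^{b_r}$. We work in two settings at once.

- **(R)** $\mathbb K=\mathbb R$, $\varpi=1/q$ and $\gamma_b=u_bq^{-\lfloor\lg u_b\rfloor}\in[1,q)$.
- **(P)** $q$ is a power of a prime $p\nmid q_2\cdots q_r$, and $\mathbb K=\mathbb Q_p$, $\varpi=q$, $\gamma_b=u_b$.

In both, $|\varpi|=1/q$. For large $M$, let $\mathcal B=\{0,\dots,M-1\}^s$ and $\lambda=\lg M$. By the theorems of Baker and Yu, there is a constant $C_2$ with
$$|\gamma_b-\gamma_{b'}|\ge M^{-C_2}\qquad(b\ne b'\text{ in }\mathcal B).\tag{2.3}$$

**Definition 2.2.** Fix $\rho>0$. The *cloud* $\mathcal C$ is the random multiset in $\mathbb N_0\times\mathcal B$ whose multiplicities are independent Poisson variables of mean $\rho/(\lambda M^s)$. We set
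$$Z=\sum_{(a,b)\in\mathcal C}\varpi^a\gamma_b,$$
and write $Z_n$ for the part of this sum with $a<n$.

The *cells of level $n$* are the intervals $q^{-n}[j,j+1)$ in (R) and the cosets of $q^n\mathbb Z_p$ in (P). The *unit cell* is $[0,1)$ or $\mathbb Z_p$. Let $[x]_n$ be the level-$n$ cell containing $x$. We measure Shannon entropy $H$ in base $q$ and put $H_n(X)=H([X]_n)$.

A nonnegative integer variable of mean $\mu$ has entropy at most $\lg(1+\mu)+O(1)$. We use this and the following standard facts without further comment.

- $H_n(X')=H_n(X)+O(1)$ if $\mathbb E|X-X'|\ll q^{-n}$ in (R), or if $|X-X'|\le q^{-n}$ in (P).
- $H_n(cX+y)=H_n(X)+O(1)$ for constants $y$ and $|c|\asymp1$, and $H_{n+a}(\varpi^aX)=H_n(X)$.
- $H_n(X+Y)\ge H_n(X)-O(1)$ for independent $X$ and $Y$.

Implied constants may depend on the bases, on $\mathcal D$ and on $\rho$.

## 3. Main results

### 3.1. Mean and normal order

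**Theorem 3.1.** *For all bases and digit sets as in Section 2,*
$$\frac1N\sum_{n\le N}\mathsf{mw}(n)\sim\frac{\log N}{(r-1)\log\log N}.$$
*For each $\varepsilon>0$, all but $o(N)$ integers $n\le N$ satisfy $|\mathsf{mw}(n)-\ell(N)|\le\varepsilon\ell(N)$.*

Below the typical weight, the counting bound has the correct exponent.

**Theorem 3.2.** *For fixed $0<\alpha\le1$,*
$$\#\{n\le N:\mathsf{mw}(n)\le\alpha\,\ell(N)\}=N^{\alpha+o(1)}.$$

### 3.2. The worst case

**Theorem 3.3.** *If at least one base is a prime power, then*
$$\max_{n\le N}\mathsf{mw}(n)\sim\frac{\log N}{(r-1)\log\log N}.$$

**Corollary 3.4.** *Let $S$ be a set of $r\ge2$ primes. Every large integer $n$ is a sum of at most*
$$(1+o(1))\frac{\log n}{(r-1)\log\log n}$$
*positive integers with all prime factors in $S$. For any smaller constant than $1/(r-1)$, the integers with such a representation have density zero.*

**Remark 3.5.** For arbitrary bases, the maximum lies between $(1-o(1))\ell(N)$ and $(2+o(1))\ell(N)$. Indeed, the proof of Theorem 3.1 bounds $w$, and every large $n$ is a sum of two integers satisfying that bound.

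The three theorems remain true if negative digits are added to $\mathcal D$ and all exponents are required to be $O(\log N)$, as in [18]. The upper bounds are inherited, and the count of representations changes only in constants.

### 3.3. The entropy of a random sum

On average, each position $a$ of the cloud carries $\rho/\lambda$ points, and each point has entropy $s\lambda$. Almost none of this entropy is lost in the sum until the digits of $Z$ are saturated.

**Theorem 3.6.** *In both settings (R) and (P), if $M\to\infty$ and $n/\lambda\to\infty$, then*
$$\liminf H_n(Z)/n\ge\min\{1,s\rho\}.$$

## 4. Examples

**Example 4.1 (Small primes).** For the bases $(2,3)$, $(2,3,5)$ and $(2,3,5,7)$ with digits $\{0,1\}$, both the mean and the maximum are asymptotic to $c\log N/\log\log N$, with $c=1$, $\frac12$ and $\frac13$ respectively. Additional digits or larger primes do not change these constants.

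**Example 4.2 (Composite bases).** For $(6,10,15)$ with digits $\{0,\dots,5\}$, the mean has constant $\frac12$. Theorem 3.3 does not apply. After replacing $6$ by $4$, the worst case also has constant $\frac12$.

**Example 4.3 (Comparison with transducers).** Consider a strongly connected, aperiodic transducer with nonzero asymptotic variance. By [12, Theorems 3.1 and 3.14], its cycles do not all have the same mean output, and the expected output per letter is an average of these means with positive weights. Its worst case therefore exceeds its mean by a linear amount. For the non-adjacent form, the two rates are $\frac12$ and $\frac13$. By Theorem 3.3, this gap disappears from the main term once a second, independent base is added to the base $2$.

## 5. Proofs of the theorems

We first show that sums of boundedly many terms are separated at polynomial precision. From this we derive Theorem 3.6. We then convert entropy into short representations and prove the remaining theorems.

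### 5.1. Separation of short sums

**Proposition 5.1.** *Fix $K\ge1$ and $x,\varepsilon>0$. There is a constant $C$ such that the following holds for large $M$. If $0\le a_1,\dots,a_K\le x\lambda$, if $L\ge C\lambda$, and if $b_1,\dots,b_K$ are independent and uniform in $\mathcal B$, then*
$$H_L\Big(\sum_i\varpi^{a_i}\gamma_{b_i}\Big)\ge(sK-\varepsilon)\lambda .$$

*Proof.* Put $c_i=\varpi^{a_i}$. Call $(b_1,\dots,b_K)$ *admissible* if every nonempty subsum of $\sum c_i\gamma_{b_i}$ has absolute value at least $M^{-x-C_2-1}$. Fix a subsum and all but one of its $b_i$. By (2.3), at most one value of the remaining $b_i$ violates this bound. Hence all but a proportion $O_K(M^{-s})$ of the tuples are admissible.

It therefore suffices to prove, for every $\varepsilon>0$, the following claim. For some $C$ and all large $M$, no ball of radius $M^{-C}$ contains the sums of more than $M^\varepsilon$ admissible tuples.

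Suppose this fails. Then there are $M_\nu\to\infty$, coefficients $c_{i,\nu}$, centres $z_\nu$, and sets $A_\nu$ of more than $M_\nu^\varepsilon$ admissible tuples with
$$\Big|\sum_i c_{i,\nu}\gamma_{b_i}-z_\nu\Big|\le M_\nu^{-\nu}.$$
We often omit the index $\nu$.

*Step 1: Coordinates.* Encode a tuple by the vector $e\in\mathbb Z^d$ of the exponents of the $\gamma_{b_i}$ with respect to the bases. Here $d=rK$ in (R), $d=sK$ in (P), and $\|e\|\ll M$. In (P) let $y'(e)=e$. In (R) let $y'(e)$ list the numbers $\log\gamma_{b_i}$ and the vectors $b_i/M$. In both cases, $y'(e)\in\mathbb K^d$ is bounded and is an invertible linear function of $e$.

Choose $\pi\in\mathbb K$ with $|\pi|\asymp M^{-\varepsilon/(2d)}$. By the pigeonhole principle, we can shrink $A_\nu$ to $\gg M^{\varepsilon/2}$ points, including a point $e^0$, such that
$$y=(y'(e)-y'(e^0))/\pi$$
lies in the unit polydisc. In (P) we also arrange $e\equiv e^0\pmod{2(p-1)}$. Then
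$$\gamma_{b_i}=\gamma_{b_i^0}\exp(x_i),$$
where $x_i$ is $\pi$ times a linear form in $y$ with bounded coefficients. In (P), these coefficients are the $p$-adic logarithms of $q_2,\dots,q_r$. Each coordinate of $e$ is a polynomial of degree one in $y$ with coefficients of absolute value $O(M)$.

*Step 2: A limit field.* Fix a nonprincipal ultrafilter $\mathcal U$. For a sequence $\xi=(\xi_\nu)$ in $\mathbb K$, put
$$v(\xi)=-\lim_{\mathcal U}\frac{\log|\xi_\nu|}{\log M_\nu}.$$
The sequences with $v>-\infty$, modulo those with $v=\infty$, form a field with a non-archimedean valuation $v$. Let $F$ be its completion. We have $v(\pi)>0$, and $v$ vanishes on $\mathbb Z\setminus\{0\}$. For $v(\xi)>0$, the class of $(\exp\xi_\nu)$ is the sum of the exponential series in $F$. Moreover,
$$v(\xi)\le k\quad\text{if the $\xi_\nu$ are nonzero integers of ordinary size }O(M_\nu^k).\tag{5.1}$$

By (5.1), the ultraproduct $A$ of the sets $A_\nu$ embeds in $F^d$. Call a subset of $A$ *internal* if it is the ultraproduct of subsets $A'_\nu$. Call it *large* if, in addition, $\lim_{\mathcal U}\log|A'_\nu|/\log M_\nu>0$. The set $A$ is large. If a finite union of internal sets is large, then so is one of them.

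The intersection of $A$ with a Zariski closed set is internal. To see this, note that the ideal of this intersection is generated by finitely many polynomials in $e$ over the field generated by the coordinates of its points. After clearing denominators, the coefficients are integer sequences of polynomial size. By (5.1), such a polynomial vanishes at a point of $A$ exactly when it vanishes for $\mathcal U$-almost all $\nu$.

Choose an irreducible variety $\mathcal V$ over $F$, of least dimension $m$, such that $A\cap\mathcal V$ is large. Then $m\ge1$, and every large subset of $A\cap\mathcal V$ is Zariski dense in $\mathcal V$. The set $A'$ of points of $A$ that are smooth points of $\mathcal V$ is large.

Let $\mathcal T=F\langle y\rangle$ be the Tate algebra of power series converging on the unit polydisc. The function
$$f=\sum_ic_i\gamma_{b_i^0}\exp(x_i)-z\in\mathcal T$$
vanishes on $A$.

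*Step 3: For $a\in A'$, the image of $f$ in the completed local ring $\widehat{\mathcal O}_{\mathcal V,a}$ is nonzero.* Put $\tilde x_i=x_i-x_i(a)$, viewed as a function on $\mathcal V$. Some $\tilde x_i$ is nonzero, since otherwise (2.3) would show that $A'$ is a single point.

Collect the terms of $f$ with equal $\tilde x_i$. The coefficient of each $\exp(\tilde x_i)$ with $\tilde x_i\ne0$ is a subsum of $\sum c_j\gamma_{b_j}$ at the point $a$. It is nonzero in $F$ by admissibility.

It remains to recall that exponentials of distinct regular functions vanishing at $a$ are linearly independent over $F(\mathcal V)$, a classical fact (cf. [2]). Divide a shortest relation by its first term and differentiate in local coordinates. Minimality gives $d\phi/\phi=d\psi$, where $\phi\in F(\mathcal V)^\times$ and $\psi$ is the nonconstant difference of two of the functions. On a normal projective model, $d\psi$ has a pole of order at least two along a polar divisor of $\psi$. But $d\phi/\phi$ has only simple poles, a contradiction.

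*Step 4: The determinant.* Let $\mathcal J\subseteq\mathcal T$ be the ideal of functions vanishing on $A'$. Each minimal prime over $\mathcal J$ lies in the maximal ideal of some $a\in A'$. All maximal ideals of an affinoid domain have the same height. Step 3 therefore gives
$$m':=\dim\mathcal T/\mathcal J\le\max_{a\in A'}\dim\widehat{\mathcal O}_{\mathcal V,a}/(f)\le m-1.$$

By Noether normalization [6, §6.1.2], there are $t_1,\dots,t_{m'}\in\mathcal T$ of Gauss norm one such that $\mathcal T/\mathcal J$ is finite over $F\langle t\rangle$. Choose finitely many generators $\psi_l$ of norm at most one. Extend $v$ to power series as the least valuation of a coefficient. By the open mapping theorem, there is a constant $C_3$ such that every $g\in\mathcal T$ satisfies
$$g\equiv\sum_l\psi_l\,g_l(t)\pmod{\mathcal J},\qquad v(g_l)\ge v(g)-C_3,$$
for suitable $g_l\in F\langle t\rangle$.

The unit polydisc of $\mathbb K^d$ is covered by $O(M^{d\delta})$ balls of radius $M^{-\delta}$. For small $\delta>0$, we thus obtain a large set $A''\subseteq A'$ on which all differences of $y$-coordinates have valuation at least $\delta$. The same is then true of the differences of the $t_j$. Fix $a_0\in A''$.

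Take the $N=\binom{k+m}{m}$ monomials of degree at most $k$ in $m$ coordinates of $e$ that are algebraically independent on $\mathcal V$. Since $A''$ is dense, it contains $N$ points at which these monomials have a nonzero determinant $\Delta$. By (5.1), $v(\Delta)\le kN$.

On the other hand, each monomial has valuation at least $-k$ in $\mathcal T$. Each column of the matrix is therefore a convergent combination of the columns given by the functions
$$\psi_l\,(t-t(a_0))^\mu,\qquad\mu\in\mathbb N_0^{m'},$$
with coefficients of valuation at least $-k-C_3$. The entries of the column $(l,\mu)$ have valuation at least $\delta|\mu|$. When $\Delta$ is expanded multilinearly, only choices of $N$ distinct pairs $(l,\mu)$ contribute.

If $m'=0$, there are no such choices for large $k$, so $\Delta=0$. Otherwise, for large $k$, every choice has $\sum|\mu|\ge cN^{1+1/m'}$, where $c>0$ is independent of $k$. Thus
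$$c\delta N^{1/m'}\le2k+C_3.$$
Since $N\gg k^m$ and $m>m'$, this is false for large $k$. ∎

### 5.2. The entropy of a random sum

The next lemma says that adding a randomly scaled variable of entropy $k$ is as good as randomizing the last $k$ digits.

**Lemma 5.2.** *Let $X,Y,\omega$ be independent, with $X,Y$ in the unit cell and $1\le|\omega|\le q$. Let $m\ge1$, and suppose that $\omega$ lies in any given ball of radius $\varrho\ge q^{-m}$ with probability $O(\varrho)$. There is a random variable $k\in\{0,\dots,m\}$, defined from $Y$ and its law alone, such that $\mathbb Ek\ge H_m(Y)-O(1)$ and*
$$H_m(X+\omega Y\mid\omega)\ge\sum_{t=0}^m\mathbb P(k=t)\big(H_{m-t}(X)+t\big)-\lg(m+1)-O(1).$$

*Proof.* Let $X',Y'$ be independent copies. Put
$$\mu_t(x)=\mathbb P([X']_t=[x]_t),\qquad \nu(y)=\mathbb P([Y']_m=[y]_m),$$
and let $k=\min\{m,\lfloor-\lg\nu(Y)\rfloor\}$. Since $\mathbb P(-\lg\nu(Y)>m+z)\le q^{-z}$ for $z\ge0$, we have $\mathbb Ek\ge H_m(Y)-O(1)$.

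Jensen's inequality in $\omega$ gives $H_m(X+\omega Y\mid\omega)\ge-\mathbb E\lg\Pi(X,Y)$, where
$$\Pi(x,y)=\mathbb P\big(|X'-x+\omega(Y'-y)|\le q^{-m}\big).$$
Let $t\le m$ be maximal with $|Y'-y|\le q^{-t}$. The event defining $\Pi$ forces $|X'-x|\le(q+1)q^{-t}$. Given $X'$ and $Y'$, it has probability $O(q^{t-m})$. Therefore
$$\Pi(x,y)\ll\sum_{t=0}^m\alpha_t(x)\beta_t(y)q^{t-m},$$
where $\alpha_t(x)=\mathbb P(|X'-x|\le(q+1)q^{-t})$ and $\beta_t(y)=\mathbb P(|Y'-y|\le q^{-t})$.

For $t\le u$, a ball of radius $O(q^{-t})$ meets $O(q^{u-t})$ cells of level $u$. Summing over cells gives
$$\mathbb E\frac{\alpha_t(X)}{\mu_u(X)}\ll q^{u-t}\quad(t\le u),\qquad \mathbb E\frac{\beta_t(Y)}{\nu(Y)}\ll q^{m-t}\quad(t\le m).$$
Now take $u=m-k$, so that
$$\frac{\Pi(X,Y)}{\mu_u(X)q^{-k}}\ll\sum_{t=0}^m\frac{\alpha_t(X)}{\mu_u(X)}\,\beta_t(Y)\,q^{t-u}.$$
Average first over $X$ and then over $Y$. The part with $t\le u$ has expectation $O(m+1)$ by the first estimate. For $t>u$, use $\alpha_t\le\alpha_u$ and $q^{t-u}\le q^{t-m}/\nu(Y)$. The two estimates then give $O(m+1)$ for this part too. A second application of Jensen's inequality proves the lemma. ∎

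*Proof of Theorem 3.6.* Let $h(n)=H_n(Z)$. Then $h(0)=O(1)$ and $0\le h(n+1)-h(n)\le1$. For every $a$, we have $Z=Z_a+\varpi^aZ'$ with an independent copy $Z'$ of $Z$. Conditioning on $Z_a$ can only lower $H([Z]_{a+n+k}\mid[Z]_{a+n})$. Hence
$$h(a+n+k)-h(a+n)\ge h(n+k)-h(n)-O(1)\qquad(a,n,k\ge0).\tag{5.2}$$

Pass to a subsequence along which the lower limit in the theorem is attained and $h(\lfloor x\lambda\rfloor)/\lambda$ converges locally uniformly to a function $\varphi(x)$. By (5.2), $\varphi$ is convex, and $\varphi(0)=0$. Put $\beta=\lim_{x\to\infty}\varphi(x)/x\in[0,1]$. Convexity gives
$$h(n+k)-h(n)\le\beta k+o(\lambda)\quad\text{uniformly for }n,k=O(\lambda).\tag{5.3}$$
Also, (5.2) yields $h(n)\ge\lfloor n/k\rfloor(h(k)-O(1))$. Thus the lower limit in the theorem is at least $\beta$, and we must show that $\beta\ge\min\{1,s\rho\}$.

Fix $x,\varepsilon>0$. From now on, let $n=\lfloor x\lambda\rfloor$, $m=\lfloor\eta\lambda/2\rfloor$ and $L=n+Jm$, with $J$ a large constant. The number of terms of $Z_n$ is Poisson, with mean tending to $\rho x$. Condition on this number and on the positions of the terms, and apply Proposition 5.1 when the number is below a large constant. For a suitable $J$ and large $M$, this gives
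$$H_L(Z_n)\ge(s\rho x-\varepsilon)\lambda.\tag{5.4}$$

*A multiplier.* Let $\omega=\gamma_{(j,0,\dots,0)}$, where $j$ is uniform in $\{0,\dots,\lfloor\sqrt M\rfloor-1\}$ and independent of the cloud. It satisfies the hypothesis of Lemma 5.2. In (R), this follows from (2.2). In (P), it follows because the order of $q_2$ modulo $p^k$ is $\gg p^k$.

Multiplication by $\omega$ maps $\varpi^a\gamma_b$ to $\varpi^{a'}\gamma_{b'}$, with $b'=b+(j,0,\dots,0)$ and $a'\in\{a,a-1\}$. This map on pairs $(a,b)$ is injective. The set $\{0,\dots,n-1\}\times\mathcal B$ and its image differ in sites of total Poisson intensity $O_x(\lambda^{-1}+M^{-1/2})$.

Put $U=Z-Z_n$ and $S=\omega Z_n+U$. We have just seen that the laws of $S$ and $Z$ are at total variation distance $o(1)$. A level-$L$ cell is determined by $L$ digits and an integer part of entropy $O(1)$. Hence
$$h(L)\ge H_L(S\mid\omega)-o(\lambda).$$

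*Entropy growth.* Let $n_i=n+im$. The chain rule gives
$$H_L(S\mid\omega)=h(n)+O(1)+\sum_{i=0}^{J-1}H\big([S]_{n_i+m}\mid[S]_{n_i},\omega\big).$$
In the $i$th summand, condition further on $[U]_{n_i}$ and $[Z_n]_{n_i}$. Together with $\omega$, these leave $O(1)$ possibilities for $[S]_{n_i}$. After translating and rescaling, $U$ and $Z_n$ become independent variables $X$ and $Y$ in the unit cell. The summand is thus at least the average of $H_m(X+\omega Y\mid\omega)$ over the two cells, minus $O(1)$.

Apply Lemma 5.2. The variable $k$ is independent of the cell of $U$. By (5.3), the average of $H_{m-t}(X)+t$ over that cell is
$$h(im+m-t)-h(im)+t\ \ge\ h(im+m)-h(im)+(1-\beta)t-o(\lambda).$$
The average of $k$ is at least $H_{n_i+m}(Z_n)-H_{n_i}(Z_n)-O(1)$. Summing over $i$ and using $H_n(Z_n)=h(n)+O(1)$, we obtain
$$h(L)\ge h(n)+h(L-n)+(1-\beta)\big(H_L(Z_n)-h(n)\big)-o(\lambda).$$

By (5.3), $h(L)-h(L-n)\le\beta n+o(\lambda)$. Together with (5.4), this yields
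$$\beta x\ge\varphi(x)+(1-\beta)\big(s\rho x-\varepsilon-\varphi(x)\big).$$
Divide by $x$ and let $x\to\infty$. We get $(1-\beta)(s\rho-\beta)\le0$, so $\beta=1$ or $\beta\ge s\rho$. ∎

### 5.3. From entropy to short representations

Write $g_x=q^{\{x\theta\}}$ and $\mathrm e(t)=e^{2\pi it}$.

**Lemma 5.3.** *Let $x$ be uniform in $\{0,\dots,P-1\}$. For each $D$, there is a $\sigma>0$ such that*
$$\mathbb E\,\mathrm e(\xi g_x)\ll_DP^{-\sigma}\qquad(P^{\eta/10}\le|\xi|\le P^D).$$

*Proof.* Let $S(\xi)=|\mathbb E\,\mathrm e(\xi g_x)|$, let $\delta=P^{-\eta/10}$, and let $S_k$ be the supremum of $S$ on $\delta^{-1}\le|\xi|\le\delta^{-k}$. Koksma's inequality and (2.2) give $S(\xi)\ll|\xi|^{-1}+|\xi|\delta^{10}$. Hence $S_3\ll\delta$.

Let $y,y'$ be independent and uniform among the integers in $[0,\sqrt P)$ with $g_y\le1+\delta$. The discrepancy on this range is $O(\delta^5)$, so $|g_y-g_{y'}|\in[\delta^2,\delta]$ with probability $1-O(\delta)$.

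Shifting $x$ by $y$ changes the expectation by $O(P^{-1/2})$. Moreover, $g_{x+y}=g_xg_y$ with probability $1-O(\delta)$. By the Cauchy–Schwarz inequality,
$$S(\xi)^2\ll\delta+\mathbb E\,S\big(\xi(g_y-g_{y'})\big).$$
Thus $S_{k+1}^2\ll\delta+S_k$ for $k\ge3$, and the lemma follows by induction. ∎

**Proposition 5.4.** *Let $C_*=2q+4$ and $Q=q^B$, where $B\to\infty$. Let $V,W$ take values in $\{0,\dots,Q-1\}$ and have entropy at least $B-o(B)$. Then they can be coupled so that*
$$\mathbb E\,w(V-W+C_*Q)=o(B/\log B).$$

*Proof.* Fix $D\ge1$, and put $P=\lfloor\sqrt B\rfloor$ and $R=\lfloor D\lg B\rfloor$.

*Greedy approximation.* A *basic term* is a number $q^ag_x$ with $a\in\mathbb Z$ and $0\le x<P$. It is a power product if $a\ge\theta P$. By (2.2), every $y>0$ has a basic term in $[(1-O(P^{-\eta}))y,\,y]$. Hence a bounded $y\ge0$ can be approximated from below, with error less than $\epsilon<1$, by a sum of
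$$O\big(1+\log(1/\epsilon)/\log P\big)$$
basic terms, each at least $\epsilon/2$.

*Smoothing.* Let $G=g_x+G_0$. Here $x$ is as in Lemma 5.3, and $G_0$ is the greedy approximation, with $\epsilon=1/P$, of an independent uniform variable on $[0,1)$. Then $0\le G<q+1$, and $G$ is a sum of $O(1)$ basic terms. For integers $\xi\neq0$, we have $\mathbb E\,\mathrm e(\xi G_0)\ll|\xi|/P$. Together with Lemma 5.3, this gives a $\sigma=\sigma(D)\in(0,\frac12]$ such that
$$\mathbb E\,\mathrm e(\xi G)\ll_DP^{-\sigma}\qquad(\xi\in\mathbb Z,\ 0<|\xi|\le q^RP).$$

Suppose that $A\in\{0,\dots,q^R-1\}$ has entropy $R-\Delta$, that $\zeta$ is uniform on $[0,q^{-R})$, and that $A,\zeta,G$ are independent. We claim that
$$d_{\rm TV}\big(q^{-R}A+\zeta\pm G \bmod 1,\ \text{uniform}\big)\ll_D\frac{\Delta+1}{\log B}.\tag{5.5}$$

The density $f$ of $q^{-R}A+\zeta$ satisfies $\int f\lg f=\Delta$. So the part where $f>P^\sigma$ has mass $O_D((\Delta+1)/\log B)$. The remaining part $f_1$ satisfies $\|f_1\|_2^2\le P^\sigma$. It is constant on level-$R$ cells, and so
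$$\sum_{|\xi|>q^RP}|\hat f_1(\xi)|^2\ll\|f_1\|_2^2/P.$$
By Parseval's identity, the convolution of $f_1$ with the law of $\pm G$ is within $O_D(P^{-\sigma/2})$ of a constant in $L^2$. This proves (5.5).

*The coupling.* Write $B=IR+B_0$ with $\theta P+2\le B_0\ll\sqrt B$. Split the top $IR$ digits of $V$ and $W$ into blocks $V_i,W_i\in\{0,\dots,q^R-1\}$, starting from the top, and put $Q_i=q^{B-iR}$.

We sample the blocks successively. Given the entire past, $V_i$ will have its conditional law given $V_1,\dots,V_{i-1}$, and likewise for $W_i$. This preserves the laws of $V$ and $W$. At the same time, we construct sums $F_i$ of power products such that
$$\delta_i:=\frac1{Q_i}\Big(C_*Q+\sum_{j\le i}\big((V_j-W_j)Q_j-F_j\big)\Big)\in[C_*,C_*+2].$$
Initially, $\delta_0=C_*$.

At stage $i$, take fresh copies $\zeta,G,\zeta',G'$ and consider, modulo $1$,
$$\Xi=\delta_{i-1}+q^{-R}V_i+\zeta-G-(C_*+1)q^{-R},\qquad \Xi'=q^{-R}W_i+\zeta'+G'.$$
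Couple $(V_i,\zeta,G)$ with $(W_i,\zeta',G')$ so that $\mathbb P(\Xi\ne\Xi')$ is the total variation distance of their laws. Put $y=\delta_{i-1}+q^{-R}(V_i-W_i)$.

- If $\Xi=\Xi'$, then $y-G-G'=j+(C_*+1)q^{-R}+\zeta'-\zeta$ for an integer $j$. The choice of $C_*$ gives $0\le j\le C_*+3$. Take $F_i=Q_{i-1}(G+G'+j)$, which has $O(1)$ terms.
- Otherwise, approximate $y-C_*q^{-R}$ greedily with $\epsilon=q^{-R}$, and let $F_i$ be $Q_{i-1}$ times the result. This uses $O(D)$ terms.

In both cases, $\delta_i\in[C_*,C_*+2]$. All terms of $F_i$ are basic terms of size at least $q^{B_0}/2$, and hence power products.

Finally, sample the last $B_0$ digits from their conditional laws. The number $V-W+C_*Q-\sum F_i$ is a nonnegative integer of size $O(q^{B_0})$. Its $q$-ary expansion shows that it has weight $O(\sqrt B)$.

By the chain rule, the expected entropy deficits $\Delta$ of the blocks of $V$ add up to at most $B-H(V)=o(B)$. The same holds for $W$. Using (5.5), we obtain
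$$\mathbb E\,w(V-W+C_*Q)\ll I+O_D\Big(\frac{o(B)+I}{\log B}\Big)+\sqrt B\ll\frac{B}{D\log B}+o\Big(\frac B{\log B}\Big).$$
The outer implied constants do not depend on $D$. Since $D$ is arbitrary, the proposition follows. ∎

### 5.4. Mean and normal order

For large $B$, take $M=\lfloor B/\log B\rfloor$ and $B_1=\max_{b\in\mathcal B}\lfloor\lg u_b\rfloor=o(B)$. Consider the integer
$$X=\sum_{(a,b)\in\mathcal C,\ a<B}q^au_b,$$
and let $K$ be its number of terms. Then $X\le Kq^{B+B_1}$. The variable $K$ is Poisson with mean $(1+o(1))\rho B/\lg B$, so its ratio to this mean tends to $1$ in probability.

**Lemma 5.5.** *We have $H(\lfloor X/q^{B_1}\rfloor)\ge(\min\{1,s\rho\}-o(1))B$. In setting (P), the same bound holds for $H(X\bmod q^B)$.*

*Proof.* The second assertion is Theorem 3.6 in (P). For the first, use the notation of (R). The pair $(a,b)$ contributes $q^{-a'}\gamma_b$ to $X/q^{B-1}$, where $a'=B-1-a-\lfloor\lg u_b\rfloor$. Every pair $(a',b)$ with $0\le a'<B-B_1$ arises from exactly one pair with $0\le a<B$. Thus $X/q^{B-1}$ is a copy of $Z_{B-B_1}$ plus an independent variable. Apply Theorem 3.6 at level $B-B_1-1$. ∎

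*Proof of Theorem 3.2.* There are at most $U=(1+\log_2N)^r$ power products up to $N$. With $k=\lfloor\alpha\ell(N)\rfloor$, the number of representations of weight at most $k$ using them is at most
$$(e|\mathcal D|U/k)^k=\exp\big((s+o(1))k\log\log N\big)=N^{\alpha+o(1)}.$$

For the lower bound, fix $\rho<\alpha/s$ and choose $B$ maximal with $Bq^{B+B_1}\le N$. Then $B\sim\lg N$. With probability $1-o(1)$, we have $X\le N$ and $w(X)\le K\le\alpha\ell(N)$. The complementary event contributes $o(B)$ to $H(X)$, since $\mathbb EX\le q^{B+o(B)}$. By Lemma 5.5, the variable $X$ takes at least $N^{s\rho-o(1)}$ values on the first event. Now let $\rho\to\alpha/s$. ∎

*Proof of Theorem 3.1.* By Theorem 3.2, only $o(N)$ integers $n\le N$ have weight at most $(1-\varepsilon)\ell(N)$.

For the upper bound, take $\rho=1/s$, and choose $B$ maximal with $Q:=q^{B+B_1}\le N/B^3$. Then $N/Q\asymp B^3$. Let $W=X\bmod Q$. Since $\lfloor X/Q\rfloor\le K$ has entropy $O(\log B)$, Lemma 5.5 gives $H(W)\ge(1-o(1))\lg Q$.

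Let $n=n_1Q+V$ be uniform on $\{0,\dots,Q\lfloor N/Q\rfloor-1\}$, with $0\le V<Q$. This range omits only $o(N)$ integers up to $N$. Couple $V$ with $W$ by Proposition 5.4, and sample the cloud conditionally on $W$. Then
$$n=X+(V-W+C_*Q)+\big(n_1-C_*-\lfloor X/Q\rfloor\big)Q.$$
With probability $1-o(1)$, the last bracket is nonnegative, and the three summands have weights at most $(1+o(1))\ell(N)$, $o(\ell(N))$ and $O(\log B)$. This proves the statement on almost all $n$. The formula for the mean follows by (2.1). ∎

### 5.5. The worst case

For a prescribed $n$, we cannot use the randomness of the target. We instead chain together several random sums. The low digits of each sum are matched with the high digits of the previous one, which is why we need both settings (R) and (P).

*Proof of Theorem 3.3.* The lower bound follows from Theorem 3.1. We show that $w(n)\le(1+o(1))\ell(n)$.

Reorder the bases so that $q=p^k$. For $i\ge2$, write $q_i^k=q^{v_i}q_i'$ with $p\nmid q_i'$. The bases $q,q_2',\dots,q_r'$ are multiplicatively independent and satisfy (P). Form $X$ and $B_1$ with these bases and $\rho=1/s$. The function $w$ continues to refer to the original bases.

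Put $Q=q^B$. Let $u_0$ be the largest power of $q_2'$ not exceeding $Q/q^{B_1}$, and write
$$u_0X=X^{(0)}+X^{(1)}Q+X^{(2)}Q^2,\qquad0\le X^{(0)},X^{(1)}<Q.$$
Then $X^{(2)}\le K$. The number $u_0$ is coprime to $q$, and $u_0/Q\asymp q^{-B_1}$. The two parts of Lemma 5.5 therefore give
$$H(X^{(0)})\ge B-o(B),\qquad H(X^{(1)})\ge B-o(B).\tag{5.6}$$
The exponents of the $q_i'$ in $u_0X$ are $O(B)$. So there is a $j_0$, depending only on the bases, such that $Q^ju_0X$ is a sum of $K$ power products of the original bases whenever $j\ge j_0$.

Fix $T>j_0$, let $n$ be large, and take $B=\lfloor\lg n/(T+2)\rfloor$. Write
$$n-B^2\sum_{j=j_0+1}^{T+1}Q^j=n_-+\sum_{j=j_0}^Tn_jQ^j+n_+Q^{T+1},$$
where $0\le n_-<Q^{j_0}$, $0\le n_j<Q$ and $0\le n_+\ll_TQ$.

We construct dependent copies $X_j$ of $u_0X$ for $j_0\le j<T$, and put $X_j=0$ for all other $j$. For $j_0\le j\le T$, define
$$V_j=(n_j-X_j^{(0)})\bmod Q=n_j-X_j^{(0)}+\epsilon_jQ,\qquad F_j=V_j-X_{j-1}^{(1)}+C_*Q,$$
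where $\epsilon_j\in\{0,1\}$.

First sample the cloud for $X_{j_0}$. Suppose that $X_{j-1}$ has been sampled, where $j_0<j<T$. By (5.6), Proposition 5.4 applies to the prescribed laws of $V_j$ and $X_{j-1}^{(1)}$. Sample $V_j$ from this coupling, which determines $X_j^{(0)}$. Then sample the $j$th cloud conditionally on $X_j^{(0)}$. Each cloud has the correct law, and
$$\mathbb E\,w(F_j)=o(B/\log B)\qquad(j_0<j<T).$$

The definitions give the identity
$$n=n_-+n_+Q^{T+1}+\sum_{j=j_0}^TQ^j(X_j+F_j)+\sum_{j=j_0+1}^{T+1}\big(B^2-C_*-\epsilon_{j-1}-X_{j-2}^{(2)}\big)Q^j.$$
As $T$ is fixed, there is an outcome in which every cloud has at most $(1+o(1))B/(s\lg B)$ terms and $w(F_j)=o(B/\log B)$ for all $j_0<j<T$.

For this outcome, the coefficients in the last sum lie in $[0,B^2]$, so that sum has weight $O_T(\log B)$. By (2.1), the four numbers $n_-$, $n_+$, $F_{j_0}$ and $F_T$ have total weight $O(B/\log B)$. The constant here is independent of $T$ once $n$ is large in terms of $T$. Hence
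$$w(n)\le\big(T+O(1)\big)\frac{B}{s\lg B},\qquad\text{while}\qquad\ell(n)\sim(T+2)\frac B{s\lg B}.$$
Letting $T\to\infty$ completes the proof. ∎

*Proof of Corollary 3.4.* Take the primes in $S$ as bases and $\mathcal D=\{0,\dots,\min S-1\}$. The first assertion is the bound on $w$ just proved. The second follows from Theorem 3.2 and $\mathsf{mw}\le w$. ∎
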